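\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,bm}

\begin{document}

\title{Three-generation spin-flavor conversion of supernova neutrinos beyond
tree level: a radiative floor, exact level crossings, and a sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the resonant spin-flavor (RSF) conversion of Majorana neutrinos in a
supernova envelope. Existing predictions rely on a matter potential
proportional to $1-2Y_e$, which is only $10^{-4}$--$10^{-3}$ in the
isotopically neutral layers. We show that electroweak loops destroy this
cancellation: the factor becomes $0.0216(6)+1.002\,(1-2Y_e)$. The highest RSF
resonance therefore lies at 23 times the density of the upper MSW resonance,
instead of 500--5000 times, and its strong dependence on the progenitor
composition disappears. We then solve the three-generation crossing problem
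without expanding in any mixing angle or mass ratio. There are exactly three
neutrino--antineutrino crossings, given by an explicit $3\times3$ eigenvalue
problem, and their strengths obey a sum rule that is independent of the masses,
mixing angles and CP phases. In the Landau--Zener approximation, for the
commonly used power-law profiles with $Y_e=0.4995$, the value of $\mu_\nu B$
needed for adiabatic conversion at the two upper resonances is 5--8 times the
tree-level value for a frozen-in field and 13--15 times for a dipole field.
\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments have measured the neutrino mass splittings and mixing
angles, but the neutrino magnetic moment is still only bounded. Red giant
cooling gives $\mu_\nu\lesssim1.2\times10^{-12}\mu_B$ \cite{Capozzi}, where
$\mu_B$ is the Bohr magneton. A Majorana neutrino has only transition moments,
which in a magnetic field turn a neutrino of one flavor into an antineutrino of
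another \cite{Schechter}. Matter can make this transition resonant \cite{RSF},
as it does for ordinary mixing in the Mikheyev--Smirnov--Wolfenstein (MSW)
effect \cite{MSW}. The next Galactic supernova will allow a search for this
resonant spin-flavor (RSF) conversion.

The expected sensitivity owes much to a cancellation. At tree level the
potential difference between $\bar\nu_e$ and $\nu_{\mu,\tau}$ is proportional
to $1-2Y_e$, where $Y_e$ is the electron fraction. Between the iron core and
the hydrogen envelope this factor is typically $10^{-4}$--$10^{-3}$, so the
resonance lies deep in the star and is easily adiabatic \cite{Athar,Totani}.
Ando and Sato \cite{AS} put this mechanism into a three-generation level
diagram. They found efficient $\bar\nu_e\leftrightarrow\nu_\tau$ conversion for
\begin{equation}
\mu_\nu\gtrsim10^{-12}\mu_B\,\bigl(B_0/5\times10^{9}\,{\rm G}\bigr)^{-1},
\label{eq:AS}
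\end{equation}
with $B_0$ the dipole field at the surface of the iron core.

Later work extended this picture. Akhmedov and Fukuyama \cite{AF} identified a
further resonance, called RSF-E here, and located it approximately. Both mass
orderings were treated in Refs.~\cite{AF,AS3}. The conversion was found to
depend strongly on the progenitor model and metallicity \cite{AS2} and on the
sign of $1-2Y_e$ \cite{Yoshida}. Recent studies address the neutronization
burst \cite{Jana} and three-dimensional magnetized explosions
\cite{Manno,Ehrhardt}. Ehrhardt \emph{et al.}\ \cite{Ehrhardt} use the
tree-level potential, with $Y_e=0.4995$ in their schematic model. They also
report that the available approximation does not locate RSF-E accurately
enough.

A cancellation to one part in $10^3$ is exposed to radiative corrections. The
corrected low-energy neutrino couplings have long been known \cite{MS,HT}, and
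one-loop matter potentials were studied in Refs.~\cite{BLM,HZ,HOVZ}. The
flavor-universal part of the correction is irrelevant to oscillations among
active neutrinos. It does matter for a neutrino--antineutrino transition, in
which it enters twice. Akhmedov, Lanza, and Sciama \cite{ALS} remarked that
loops spoil a different RSF cancellation, that of the electron-polarization
term. To our knowledge the effect on the factor $1-2Y_e$ has not been taken
into account.

In this paper we show that the loop term exceeds the tree-level one by a factor
of 20--200 throughout the isotopically neutral region. The corrected potential
is nearly the same function of density in every progenitor, and it pushes RSF-E
to the edge of the upper MSW resonance. An exact treatment of the crossings is
thus desirable, and we give one, together with a sum rule for their strengths.
The loop coefficients are taken from Ref.~\cite{HT}. Our contributions are
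their consequence for RSF conversion and the exact results of
Sec.~\ref{sec:level}. All numbers come from evaluating the formulas given here.

Section~\ref{sec:form} derives the potential and the evolution equation, and
Sec.~\ref{sec:models} specifies the inputs. The level scheme and the sum rule
are proved in Sec.~\ref{sec:level}. Section~\ref{sec:results} contains the
probabilities and thresholds, and Sec.~\ref{sec:disc} their limitations and
implications.

\section{Formulation}\label{sec:form}

We consider Majorana neutrinos in neutral, unpolarized matter at rest. Below
the weak scale their interaction with matter is
\begin{equation}
{\cal L}=-\sum_{\alpha,f}\bar\nu_\alpha\gamma^\mu P_L\nu_\alpha\;
\bar f\gamma_\mu\bigl(c_L^{\alpha f}P_L+c_R^{\alpha f}P_R\bigr)f .
\end{equation}
To first order in the coefficients, the potential is the expectation value of
the currents of $f$ in the interacting medium. The axial currents and the
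spatial vector currents average to zero. The remaining components are the
densities of charges conserved by QED and QCD, so that
\begin{equation}
V_\alpha=\tfrac12\sum_{f=e,u,d}\bigl(c_L^{\alpha f}+c_R^{\alpha f}\bigr)n_f,
\qquad n_e=n_p,\quad n_u=2n_p+n_n,\quad n_d=n_p+2n_n .
\label{eq:V}
\end{equation}
No hadronic or nuclear matrix element is needed. Photon-penguin terms, which
carry the scale dependence and the hadronic uncertainty of the coefficients,
are proportional to the charge $Q_f$ and cancel in neutral matter.
Antineutrinos feel the potential $-V_\alpha$.

We use the following result of Hill and Tomalak (Eq.~(16) and Tables 1 and 2 of
Ref.~\cite{HT}). Write $c^f_{L,R}$ for the couplings of $\nu_\mu$. Up to terms
of order $\alpha m_f^2/M_W^2$, the couplings of $\nu_\tau$ are the same, and
those of $\nu_e$ differ only by an extra $2\sqrt2G_F$ in $c_L^e$. Here $G_F$ is
the muon-decay constant. The scale-independent combinations are
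\begin{gather}
3c_L^u+2c_L^e=\sqrt2\,G_u,\qquad c_L^e-3c_L^d=2\sqrt2\,G_d,\nonumber\\
c_R^e-c_L^e=\sqrt2\,\tilde G_e,\qquad c_L^u-c_R^u=\sqrt2\,\tilde G_u,\qquad
c_R^d-c_L^d=\sqrt2\,\tilde G_d .
\label{eq:HT}
\end{gather}
At tree level all five constants equal $G_F$. With loops, in units of
$10^{-5}\,{\rm GeV}^{-2}$ in which $G_F=1.166379$, they are
\begin{gather}
G_u=1.14570(22),\qquad G_d=1.18211(21),\nonumber\\
\tilde G_e=1.18083(21),\qquad\tilde G_u=1.16841(20),\qquad
\tilde G_d=1.18154(21).
\end{gather}

Equation~(\ref{eq:HT}) gives $c_L^e+2c_L^u+c_L^d=\frac{2\sqrt2}{3}(G_u-G_d)$
and $c_L^u+2c_L^d=\frac{\sqrt2}{3}(G_u-4G_d)$. Inserting these in
Eq.~(\ref{eq:V}), we obtain for $x=\mu,\tau$
\begin{gather}
V_x=\sqrt2G_F\,(g_pn_p+g_nn_n),\qquad V_e=V_x+\sqrt2G_Fn_e,\\
g_p=\frac{\frac23(G_u-G_d)+\frac12(\tilde G_e-2\tilde G_u+\tilde G_d)}{G_F}
=-0.00986,\\
g_n=\frac{\frac13(G_u-4G_d)+\tilde G_d-\frac12\tilde G_u}{G_F}=-0.51177 .
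\end{gather}
The coefficient $g_p$ includes the electron that accompanies each proton. The
tree-level values are $g_p=0$ and $g_n=-1/2$.

The RSF conversion is governed by $\Delta V=V_{\bar e}-V_x=-V_e-V_x$. With
$n_p=Y_e\rho/m_N$ and $n_n=(1-Y_e)\rho/m_N$, this is
\begin{gather}
\Delta V=\sqrt2G_F\frac{\rho}{m_N}\bigl[\epsilon+\kappa\,(1-2Y_e)\bigr],
\label{eq:DV}\\
\epsilon=-\tfrac12-g_p-g_n=0.0216(6),\qquad
\kappa=\tfrac12+g_p-g_n=1.002 .
\end{gather}
The error adds the input errors in quadrature; linear addition gives $0.0012$.
The potential difference vanishes at
\begin{equation}
Y_c=\tfrac12+\frac{\epsilon}{2\kappa}=0.5108(3),
\end{equation}
and not at $Y_e=1/2$. For $Y_e\le1/2$ the bracket in Eq.~(\ref{eq:DV}) cannot
fall below $\epsilon$. We call this the radiative floor.

The size of $\epsilon$ has a simple origin. Let $s=\sin\theta_W$,
$c=\cos\theta_W$, $g_L=T_3-Q_fs^2$ and $g_R=-Q_fs^2$. In Feynman gauge the $WW$
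boxes shift $g_L$ by $\alpha(10T_3-3)/16\pi s^2$, and the $ZZ$ boxes shift
$g_{L,R}$ by $\mp3\alpha g_{L,R}^2/8\pi s^2c^2$ \cite{MS,HT}. Summing over one
electron, three $u$ quarks and three $d$ quarks gives
\begin{equation}
\epsilon_{\rm box}=\frac{\alpha}{\pi s^2}
\left[\frac{13}{8}+\frac{3(7-16s^2)}{32c^2}\right]=0.0218
\end{equation}
for $\alpha=1/128$ and $s^2=0.231$. The boxes thus account for essentially all
of the floor.

\subsection{The two-level case}

Let $\Delta=|\Delta m^2|/2E_\nu$ for the largest mass splitting. Without
mixing, $\bar\nu_e$ and a heavier $\nu_x$ cross where $\Delta V=\Delta$. The
adiabaticity parameter is $\gamma=(2\mu_\nu B_\perp)^2/|d\Delta V/dr|$, with
$B_\perp$ the transverse field. At tree level the resonance density grows
without bound as $Y_e\to1/2$. With Eq.~(\ref{eq:DV}) and $Y_e\le1/2$, it cannot
exceed
\begin{equation}
\rho_{\max}=\frac{m_N\Delta}{\sqrt2G_F\,\epsilon}
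=3.8\times10^4\ {\rm g\,cm^{-3}}\left(\frac{20\ {\rm MeV}}{E_\nu}\right)
\label{eq:rhomax}
\end{equation}
for $|\Delta m^2|=2.5\times10^{-3}\,{\rm eV}^2$. The tree-level resonance for
$1-2Y_e=10^{-3}$--$10^{-4}$ lies at about $8\times10^5$--$8\times10^6$
g\,cm$^{-3}$ at this energy.

\subsection{Three generations}

Define
\begin{equation}
a=\sqrt2G_Fn_e,\qquad
\eta=\frac{\Delta V}{a}=\frac{\epsilon+\kappa(1-2Y_e)}{Y_e},
\end{equation}
so that $V_x=-(1+\eta)a/2$. We work in the vacuum mass basis and choose the
phases of the mass states so that $\bm e=(U_{e1},U_{e2},U_{e3})^T$ is real and
positive. Let $w_i=e_i^2$, $\Pi=\bm e\bm e^T$, and
$K={\rm diag}(\omega_1,\omega_2,\omega_3)$ with $\omega_i=m_i^2/2E_\nu$. The
evolution equation is
\begin{gather}
i\frac{d}{dr}\begin{pmatrix}\nu\\ \bar\nu\end{pmatrix}
=\begin{pmatrix}H&B_\perp M\\ B_\perp M^\dagger&\bar H\end{pmatrix}
\begin{pmatrix}\nu\\ \bar\nu\end{pmatrix},\label{eq:evol}\\
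H=K+a\left(\Pi-\frac{1+\eta}{2}\right),\qquad
\bar H=K-a\left(\Pi-\frac{1+\eta}{2}\right).\label{eq:H}
\end{gather}
Both blocks are real. The angle $\theta_{23}$ and all CP phases sit in the
complex antisymmetric moment matrix, which we write as
$M_{ij}=\varepsilon_{ijk}\mu_k$.

In the flavor basis the corresponding vector is
$(\mu_{\mu\tau},-\mu_{e\tau},\mu_{e\mu})$. Under $M\to U^\dagger MU^*$ it is
multiplied by $(\det U)^*\,U^T$. Hence
\begin{equation}
|\bm\mu|^2=|\mu_{e\mu}|^2+|\mu_{e\tau}|^2+|\mu_{\mu\tau}|^2,\qquad
|\bm e\cdot\bm\mu|=|\mu_{\mu\tau}| .
\label{eq:inv}
\end{equation}
We have dropped the difference $V_\tau-V_\mu\simeq5\times10^{-5}a$ \cite{BLM},
which is about $10^{-3}$ of the corrected $\Delta V$.

\section{Models}\label{sec:models}

\subsection{Neutrino parameters}

For numerical values we take $(w_1,w_2,w_3)=(0.678,0.300,0.022)$,
$\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$, and
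$2.5\times10^{-3}\,{\rm eV}^2$ for the largest splitting, close to the global
fit \cite{NuFIT}. Up to a common shift,
$(\omega_1,\omega_2,\omega_3)/\Delta=(0,0.03,1)$ for normal ordering (NO) and
$(0,0.03,-0.97)$ for inverted ordering (IO). The three moments are arbitrary.

\subsection{Progenitor}

We consider the unshocked, isotopically neutral layers. There
$\eta\simeq\eta_0=2\epsilon=0.0432$; for example, $1-2Y_e=10^{-3}$ gives
$\eta=0.0453$. As the tree-level reference we take $\eta=0.002$, which
corresponds to $Y_e=0.4995$. Where a density profile is needed we use
$\rho\propto r^{-3}$. Both MSW resonances are taken to be adiabatic, as they
are for the measured angles in a smooth progenitor \cite{Dighe}.

\subsection{Magnetic field}

We assume that the transverse field has a fixed direction, and we neglect it in
the hydrogen envelope. Thresholds are quoted for $B_\perp\propto r^{-k}$, with
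$k=2$ for a frozen-in field and $k=3$ for a dipole. The results of the next
section do not depend on either profile.

\section{Level crossing scheme and sum rule}\label{sec:level}

A crossing is a value $a>0$ together with a pair of levels, one of $H$ and one
of $\bar H$, that coincide there. For a crossing $R$ let $\bm u$ and
$\bar{\bm u}$ be the real unit eigenvectors, and let $h$ and $\bar h$ be the
levels. Define
\begin{equation}
\bm t_R=\bm u\times\bar{\bm u},\qquad
\mu_R=\bm u^TM\bar{\bm u}=\bm\mu\cdot\bm t_R,\qquad
\sigma_R=\frac{\partial(\bar h-h)}{\partial a}.
\end{equation}
Thus $\mu_RB_\perp$ couples the two levels, and $\sigma_R$ is their relative
slope. We label a level by the mass state that it reaches as $a\to0$.

Suppose that the $\omega_i$ are distinct, that all $w_i>0$, and that
\begin{equation}
0<\eta<2w_1-1 .
\label{eq:range}
\end{equation}
For the adopted $w_1$ this covers $0.434<Y_e<Y_c$. Then the following
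statements hold exactly.

(i) \emph{There are exactly three crossings.} They are
\begin{equation}
\begin{array}{c|ccc}
 &\ \mbox{RSF-H}\ &\ \mbox{RSF-E}\ &\ \mbox{RSF-L}\ \\ \hline
{\rm NO}\ &\bar\nu_1,\ \nu_2&\bar\nu_2,\ \nu_3&\bar\nu_1,\ \nu_1\\
{\rm IO}\ &\bar\nu_1,\ \nu_2&\bar\nu_3,\ \nu_1&\bar\nu_1,\ \nu_1
\end{array}
\label{eq:scheme}
\end{equation}
RSF-L lies at a lower density than any crossing with which it shares a level.

(ii) \emph{Their positions and couplings solve a $3\times3$ symmetric
eigenvalue problem,}
\begin{gather}
DWD\,\bm t_R=\eta(1+\eta)\,a_R^2\,(\eta+\Pi)\,\bm t_R,\qquad
\sigma_R=\bm t_R^T(\eta+\Pi)\,\bm t_R>0,\label{eq:pencil}\\
D={\rm diag}(\omega_2-\omega_3,\ \omega_3-\omega_1,\ \omega_1-\omega_2),
\nonumber\\
W={\rm diag}(1+\eta-2w_i)+\Pi-\frac{4\bm f\bm f^T}{1-\eta},\qquad
\bm f=(e_2e_3,\ e_3e_1,\ e_1e_2)^T .\nonumber
\end{gather}

(iii) \emph{Their strengths obey the sum rule}
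\begin{equation}
\sum_{R={\rm H,E,L}}\frac{|\mu_R|^2}{\sigma_R}
=\frac{|\mu_{e\mu}|^2+|\mu_{e\tau}|^2}{\eta}+\frac{|\mu_{\mu\tau}|^2}{1+\eta}
\equiv\mu_*^2 .
\label{eq:sum}
\end{equation}

The pattern (\ref{eq:scheme}) is the one found in an approximate treatment in
Ref.~\cite{AF}. We now prove that it is complete and derive (ii) and (iii).

\emph{Crossings as null vectors.} Each block in Eq.~(\ref{eq:H}) has a simple
spectrum. Otherwise it would have an eigenvector orthogonal to $\bm e$. That
vector would be an eigenvector of $K$, contrary to $w_i>0$.

On real $3\times3$ matrices, with $\langle X,Y\rangle={\rm tr}\,X^TY$, introduce
the self-adjoint maps
\begin{equation}
{\cal C}X=KX-XK,\qquad{\cal G}X=(1+\eta)X-\Pi X-X\Pi .
\end{equation}
The eigenvalues of ${\cal G}$ are $\eta-1$, $\eta$ and $1+\eta$, so it is
invertible. Since $HX-X\bar H={\cal C}X-a{\cal G}X$, the matrix
$X=\bm u\bar{\bm u}^T$ of a crossing satisfies ${\cal C}X=a{\cal G}X$.

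Write $X=S+A$ with $S$ symmetric and $A$ antisymmetric. The map ${\cal C}$
exchanges the two symmetry types and ${\cal G}$ preserves them. Therefore
\begin{equation}
{\cal C}S=a\,{\cal G}A,\qquad{\cal C}A=a\,{\cal G}S .
\label{eq:SA}
\end{equation}
Here $A\neq0$, because $A=0$ would force $S=0$. In components
$A_{ij}=\frac12\varepsilon_{ijk}t_k$. For two such matrices,
$\langle A,A'\rangle=\frac12\bm t\cdot\bm t'$ and
$\langle A,\Pi A'+A'\Pi\rangle=\frac12(\bm e\times\bm t)\cdot(\bm e\times\bm t')$,
which gives
\begin{equation}
2\langle A,{\cal G}A'\rangle=\bm t^T(\eta+\Pi)\,\bm t' .
\label{eq:metric}
\end{equation}
This form is positive definite because $\eta>0$.

\emph{Slopes and orthogonality.} Take two crossings, possibly the same one, at
$a$ and $a'$. Equation~(\ref{eq:SA}) gives
\begin{equation}
a'\langle S,{\cal G}S'\rangle=\langle S,{\cal C}A'\rangle
=\langle{\cal C}S,A'\rangle=a\,\langle A,{\cal G}A'\rangle ,
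\label{eq:key}
\end{equation}
and the same relation holds with $a$ and $a'$ exchanged.

If $a\neq a'$, the two relations imply $\langle A,{\cal G}A'\rangle=0$. If
$a=a'$, they imply
$\langle X,{\cal G}X'\rangle=2\langle A,{\cal G}A'\rangle$. For two distinct
crossings at the same $a$, simplicity of the spectra gives
$\bm u\cdot\bm u'=\bar{\bm u}\cdot\bar{\bm u}'=0$, and so
$\langle X,{\cal G}X'\rangle=0$. For a single crossing, first-order perturbation
theory gives
\begin{equation}
\sigma_R=1+\eta-(\bm e\cdot\bm u)^2-(\bm e\cdot\bar{\bm u})^2
=\langle X,{\cal G}X\rangle .
\label{eq:sigma}
\end{equation}
In all cases, by Eq.~(\ref{eq:metric}),
\begin{equation}
\bm t_R^T(\eta+\Pi)\,\bm t_{R'}=\sigma_R\,\delta_{RR'},\qquad\sigma_R>0 .
\label{eq:orth}
\end{equation}
Nonzero orthogonal vectors in three dimensions number at most three. Hence
there are at most three crossings. At each of them the antineutrino level rises
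through the neutrino level as $a$ increases.

\emph{Counting.} Order the levels as $h_{(1)}<h_{(2)}<h_{(3)}$, and likewise
for $\bar h$. For large $a$ the matter term dominates and
\begin{equation}
\bar h_{(3)}>\bar h_{(2)}>h_{(3)}>\bar h_{(1)}>h_{(2)}>h_{(1)} .
\end{equation}
For small $a$ we have $\bar h_{(1)}<h_{(2)}$ and $\bar h_{(2)}<h_{(3)}$, so
these two pairs must cross.

The splitting between $\bar\nu_1$ and $\nu_1$ is $a(1+\eta-2w_1)+O(a^2)$. It is
negative at small $a$ by Eq.~(\ref{eq:range}), and positive at large $a$. This
is a third crossing, and there can be no more. Translating to mass labels gives
Eq.~(\ref{eq:scheme}).

At the third crossing, $\bar\nu_1$ is still below any higher neutrino level,
and any lower antineutrino level is still below $\nu_1$. Those pairs can
therefore cross only at larger $a$. This proves (i).

\emph{The eigenvalue problem.} Eliminating $S$ from Eq.~(\ref{eq:SA}) gives
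${\cal C}{\cal G}^{-1}{\cal C}A=a^2{\cal G}A$. The matrix $Z={\cal C}A$ is
symmetric with zero diagonal, and $(Z_{23},Z_{31},Z_{12})=\bm y^T/2$ with
$\bm y=D\bm t$. Checking on the three eigenspaces of ${\cal G}$, one finds
\begin{equation}
{\cal G}^{-1}Z=\frac{Z}{1+\eta}+\frac{\Pi Z+Z\Pi}{\eta(1+\eta)}
-\frac{2\,\Pi Z\Pi}{\eta(1-\eta^2)} .
\end{equation}
We also have $\langle Z,Z\rangle=|\bm y|^2/2$,
$\bm e^TZ\bm e=\bm f\cdot\bm y$, and
$4|Z\bm e|^2=|\bm y|^2-2\sum_iw_iy_i^2+(\bm e\cdot\bm y)^2$. Together these give
\begin{equation}
2\langle Z,{\cal G}^{-1}Z\rangle=\frac{\bm y^TW\bm y}{\eta(1+\eta)} .
\end{equation}
This identity holds for every antisymmetric $A$. With Eq.~(\ref{eq:metric}) it
yields Eq.~(\ref{eq:pencil}). The three orthogonal vectors $\bm t_R$ exhaust
the solutions, which proves (ii).

\emph{The sum rule.} By Eq.~(\ref{eq:orth}) the vectors
$(\eta+\Pi)^{1/2}\bm t_R/\sqrt{\sigma_R}$ form an orthonormal basis. Their
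completeness relation is
\begin{equation}
\sum_R\frac{\bm t_R\bm t_R^T}{\sigma_R}=(\eta+\Pi)^{-1}
=\frac{1-\Pi}{\eta}+\frac{\Pi}{1+\eta}.
\end{equation}
Contracting with $\bm\mu^*$ and $\bm\mu$ and using Eq.~(\ref{eq:inv}) proves
(iii).

Two further exact facts will be useful. First,
$\partial(\bar h-h)/\partial\eta=a$, so the crossings move with composition as
\begin{equation}
\frac{\partial\ln a_R}{\partial\eta}=-\frac1{\sigma_R}.
\label{eq:shift}
\end{equation}
Second, for $0<\eta\le1/2$ the matter terms alone separate every neutrino level
from every antineutrino level by at least $\eta a$. By Weyl's inequality, adding
$K$ changes such a gap by at most $\Delta$. Hence
\begin{equation}
|\bar h-h|\ge\Delta V-\Delta\ge\Delta\,(\rho/\rho_{\max}-1)
\qquad(0.41\le Y_e\le0.5).
\label{eq:gap}
\end{equation}
The ceiling (\ref{eq:rhomax}) is therefore valid for three generations, with any
mixing and any composition profile in this range. No resonance remains at the
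densities where the tree-level calculation places RSF-H.

\section{Results}\label{sec:results}

\subsection{Resonance densities and couplings}

Table~\ref{tab:cross} lists the solutions of Eq.~(\ref{eq:pencil}). They can be
checked independently of that equation. The eigenvalues $\lambda_\pm$ of
$K\pm a\Pi$ satisfy $\sum_iw_i/(\lambda_\pm-\omega_i)=\pm1/a$, and a crossing
requires $\lambda_+-\lambda_-=(1+\eta)a$. For RSF-E with NO and $\eta=\eta_0$,
these conditions are met by $a=1.3415$, $\lambda_+=1.42039$ and
$\lambda_-=0.020938$, in units of $\Delta$.

\begin{table}[htbp]
\caption{Crossings at tree level ($\eta=0.002$) and with the radiative floor
($\eta=0.0432$). In every row $\sigma_{\rm H}\simeq\eta$. The value $a=\Delta$
corresponds to $\rho=1.64\times10^3\,(20\,{\rm MeV}/E_\nu)$ g\,cm$^{-3}$, and
the upper MSW resonance is at $a\simeq0.95\Delta$.}
\label{tab:cross}
\begin{ruledtabular}
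\begin{tabular}{llcccccc}
 & &$a_{\rm H}/\Delta$&$a_{\rm E}/\Delta$&$a_{\rm L}/\Delta$
 &$\sigma_{\rm E}$&$\sigma_{\rm L}$&$\sin^2\chi$\\ \hline
NO&tree&474&6.88&0.822&0.0026&0.0086&0.77\\
NO&loop&21.9&1.34&0.185&0.141&0.057&0.28\\
IO&tree&468&17.2&0.333&0.0021&0.050&0.96\\
IO&loop&21.7&1.53&0.165&0.093&0.073&0.44
\end{tabular}
\end{ruledtabular}
\end{table}

The density of RSF-H falls by a factor of 22, and that of RSF-E by a factor of
5 (NO) or 11 (IO). By Eq.~(\ref{eq:shift}), a change of $10^{-3}$ in $1-2Y_e$
now moves each crossing by less than 5\%. At tree level, changes of that size
move RSF-H by orders of magnitude.

To display the couplings, complete $\bm e$ to an orthonormal basis with
$\bm\nu_{\mu'}=(-s_{12},c_{12},0)^T$ and
$\bm\nu_{\tau'}=\bm e\times\bm\nu_{\mu'}$. Let $\mu_{e\mu'}$, $\mu_{e\tau'}$
and $\mu_{\mu'\tau'}$ be the elements of $M$ in this basis. Apart from
admixtures below 0.4\% in amplitude, the eigenvectors give
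\begin{align}
\frac{|\mu_{\rm H}|^2}{\sigma_{\rm H}}&=\frac{|\mu_{e\tau'}|^2}{\eta},
\nonumber\\
\frac{|\mu_{\rm E}|^2}{\sigma_{\rm E}}&=
\left|\frac{\mu_{e\mu'}\sin\chi}{\sqrt\eta}
-\frac{\mu_{\mu'\tau'}\cos\chi}{\sqrt{1+\eta}}\right|^2,\label{eq:coup}\\
\frac{|\mu_{\rm L}|^2}{\sigma_{\rm L}}&=
\left|\frac{\mu_{e\mu'}\cos\chi}{\sqrt\eta}
+\frac{\mu_{\mu'\tau'}\sin\chi}{\sqrt{1+\eta}}\right|^2,\nonumber
\end{align}
with $0<\chi<\pi/2$ given in Table~\ref{tab:cross}. The loop correction thus
lowers the total strength and also transfers the larger share of $\mu_{e\mu'}$
from RSF-E to RSF-L.

\subsection{Conversion probabilities and fluxes}

From here on we use the Landau--Zener approximation \cite{LZ}, as is customary
for this problem. The probability of keeping the helicity at crossing $R$ is
\begin{equation}
p_R=1-q_R=e^{-\pi\gamma_R/2},\qquad
\gamma_R=\frac{4|\mu_R|^2B_\perp^2}{|\sigma_R\,da/dr+a\,d\eta/dr|}\bigg|_R .
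\label{eq:LZ}
\end{equation}
We drop $d\eta/dr$. A shell boundary at which $1-2Y_e$ jumps by $10^{-3}$ hosts
a crossing only for an energy band of relative width below 5\%, by
Eq.~(\ref{eq:shift}).

The approximation requires narrow transition regions. In units of the density
scale height $\ell$, their width is of order
$(\sigma_Ra_R\ell)^{-1/2}\max(1,\sqrt{\gamma_R})$. For NO, $E_\nu=20$ MeV, and
an $r^{-3}$ profile with $\ell=4\times10^8$ cm at RSF-H, we find
$\sigma_Ra_R\ell\simeq1200$, 600 and 70 at H, E and L. The proximity of RSF-E
to the MSW resonance is already included, since we use exact matter
eigenstates.

A $\nu_e$ enters the envelope on the highest neutrino level, and a $\bar\nu_e$
on the lowest antineutrino level. By statement (i), at most one path leads to
each final level, so no interference terms arise. Following the paths gives,
for NO,
\begin{align}
P(\nu_e\to\nu_e)&=w_3p_{\rm E},&
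P(\bar\nu_e\to\nu_e)&=w_2q_{\rm H}+w_1p_{\rm H}q_{\rm L},\nonumber\\
P(\nu_e\to\bar\nu_e)&=w_2q_{\rm E},&
P(\bar\nu_e\to\bar\nu_e)&=w_1p_{\rm H}p_{\rm L},
\label{eq:PNO}
\end{align}
and for IO,
\begin{align}
P(\nu_e\to\nu_e)&=w_2p_{\rm H}+w_1q_{\rm H}q_{\rm L},&
P(\bar\nu_e\to\nu_e)&=w_1q_{\rm E}p_{\rm L},\nonumber\\
P(\nu_e\to\bar\nu_e)&=w_1q_{\rm H}p_{\rm L},&
P(\bar\nu_e\to\bar\nu_e)&=w_3p_{\rm E}+w_1q_{\rm E}q_{\rm L}.
\label{eq:PIO}
\end{align}
Path formulas of this kind appear in Refs.~\cite{AF,AS3}; here their inputs are
fixed by Eqs.~(\ref{eq:DV}) and (\ref{eq:pencil}).

If the four non-electron species enter with a common flux $F_x^0$, unitarity
gives the detected fluxes for $\beta=e,\bar e$:
\begin{equation}
F_\beta=F_x^0+P(\nu_e\to\nu_\beta)\,(F_e^0-F_x^0)
+P(\bar\nu_e\to\nu_\beta)\,(F_{\bar e}^0-F_x^0).
\end{equation}
For NO with $p_{\rm H}=0$ and $p_{\rm E}=p_{\rm L}=1$, this reduces to the
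strong-field, large-$\theta_{13}$ fluxes of Ref.~\cite{AS}.

\subsection{Thresholds}

For $\rho\propto r^{-3}$ and $B_\perp\propto r^{-k}$, Eq.~(\ref{eq:LZ}) gives
\begin{equation}
\gamma_R\propto\frac{|\mu_R|^2}{\sigma_R}\,a_R^{(2k-4)/3}.
\end{equation}
Table~\ref{tab:thr} shows the resulting increase in the value of $\mu_\nu B$
that gives a fixed $\gamma_R$. For RSF-H the factor is
$(\eta_0/\eta_{\rm tree})^{(2k-1)/6}$. It grows to 15 ($k=2$) and 88 ($k=3$) if
the tree-level calculation uses $1-2Y_e=10^{-4}$.

\begin{table}[htbp]
\caption{Ratio of the corrected threshold on $\mu_\nu B$ to the tree-level one,
from Table~\ref{tab:cross} and Eq.~(\ref{eq:coup}) with
$\mu_{\mu'\tau'}=0$.}
\label{tab:thr}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 &H&E (NO)&E (IO)&L (NO)&L (IO)\\ \hline
$k=2$&4.6&7.7&6.9&2.6&1.2\\
$k=3$&13&13&15&4.3&1.5
\end{tabular}
\end{ruledtabular}
\end{table}

As an example, take the schematic model of Ref.~\cite{Ehrhardt}, with
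$\rho=10^{14}(10\,{\rm km}/r)^3$ g\,cm$^{-3}$ and
$B_\perp=B_{10}(10\,{\rm km}/r)^2$. Then
\begin{equation}
\gamma_R=\frac{5.9\times10^{-7}}{\sigma_R}
\left(\frac{|\mu_R|B_{10}}{\mu_B\,{\rm G}}\right)^2 .
\end{equation}
The condition $\gamma_{\rm H}=1$ needs $|\mu_{e\tau'}|B_{10}=270\,\mu_B$G
instead of $58\,\mu_B$G. For NO, $\gamma_{\rm E}=1$ needs
$|\mu_{e\mu'}|B_{10}=510\,\mu_B$G instead of $66\,\mu_B$G.

\section{Discussion}\label{sec:disc}

Our results have three levels of accuracy. Statements (i)--(iii) are exact
properties of Eq.~(\ref{eq:H}). The value of $\epsilon$ has the accuracy of the
published loop coefficients. The probabilities and thresholds use, in addition,
the Landau--Zener approximation and smooth profiles.

The literature contains one disagreement that bears on $\epsilon$.
References~\cite{HZ,HOVZ} find a neutral-current potential equal to
$1.062+0.020\,n_p/n_n$ times its on-shell tree-level value. Dividing by 1.037
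to normalize to $G_F$ (Table 1 of Ref.~\cite{HT}) gives
$1.024+0.019\,n_p/n_n$. This agrees with our $1.0235+0.0197\,n_p/n_n$. Their
charged-current potential, however, is about 2\% above $\sqrt2G_Fn_e$, whereas
Refs.~\cite{BLM,HT} find no correction at this order. We follow the latter and
have not traced the difference. Adopting the former would give
$\epsilon\simeq0.01$, which has the same sign and is still 10--100 times the
tree-level term. Statements (i)--(iii) would be unchanged.

We have not treated the shocked interior, collective oscillations, or twisting
and turbulent fields. The fluxes $F^0$ are those that enter the unshocked
envelope. Equation~(\ref{eq:DV}) does apply to the matter term in the interior.
There the resonance usually placed at $Y_e=1/2$ moves to $Y_c$. The value
$Y_e=0.51$ used in Ref.~\cite{Yoshida} to represent reversed RSF channels, for
instance, lies almost at the zero of $\Delta V$.

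\subsection{Implication for the neutrino magnetic moment}

With the floor included, RSF-H probes the field at a known density:
\begin{gather}
\rho_{\rm H}\simeq3.6\times10^4\ {\rm g\,cm^{-3}}
\left(\frac{20\ {\rm MeV}}{E_\nu}\right),\\
\gamma_{\rm H}\simeq
\left(\frac{|\mu_{e\tau'}|\,B_\perp(\rho_{\rm H})}
{1.5\times10^{-4}\,\mu_B{\rm G}}\right)^2
\left(\frac{\ell}{4\times10^8\ {\rm cm}}\right)
\left(\frac{E_\nu}{20\ {\rm MeV}}\right).
\label{eq:crit}
\end{gather}
These relations hold for both orderings and involve no trace abundances.

We can also estimate the change in Eq.~(\ref{eq:AS}). In the progenitor of
Ref.~\cite{AS}, RSF-H and the upper MSW resonance lie at about $0.007R_\odot$
and $0.05R_\odot$ for $E_\nu=20$ MeV. Interpolating with $\rho\propto r^{-3}$
puts the corrected RSF-H at $0.018R_\odot$. For a dipole field and
$\ell\propto r$ we have $\gamma_{\rm H}\propto r^{-5}$, so $\gamma_{\rm H}$
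falls by a factor of about 100. The condition becomes, roughly,
\begin{equation}
|\mu_{e\tau'}|\gtrsim10^{-12}\mu_B\,
\bigl(B_0/5\times10^{10}\,{\rm G}\bigr)^{-1}.
\end{equation}
If the original threshold is identified with $\gamma_{\rm H}=1$, the complete
conversion found at $B_0=10^{10}$ G becomes one of about 6\%. This is a scaling
estimate, and a tabulated profile should be used with Eq.~(\ref{eq:crit}).

The sum rule gives two general bounds. For $Y_e\le1/2$ in the range
(\ref{eq:range}), every crossing obeys
\begin{equation}
|\mu_R|^2/\sigma_R\le|\bm\mu|^2/\eta_0\simeq23\,|\bm\mu|^2 .
\end{equation}
No choice of mixing parameters can therefore restore the tree-level
enhancement. Conversely, at least one crossing has
$|\mu_R|^2/\sigma_R\ge\mu_*^2/3$, so no choice of moments and phases can switch
off all three.

The sum rule becomes an observable when $B_\perp^2/|da/dr|$ is constant, as it
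is for $k=2$ and $\rho\propto r^{-3}$. Equations~(\ref{eq:sum}) and
(\ref{eq:LZ}) then give
\begin{equation}
p_{\rm H}\,p_{\rm E}\,p_{\rm L}
=\exp\left(-\frac{2\pi\mu_*^2B_\perp^2}{|da/dr|}\right),
\label{eq:prod}
\end{equation}
independently of the energy, masses, mixing angles and phases. This resembles
the Brundobler--Elser formula \cite{BE}, although that formula concerns a
complete linear sweep at constant coupling and is not used here. For NO,
Eq.~(\ref{eq:PNO}) shows that the left side equals
\begin{equation}
\frac{P(\bar\nu_e\to\bar\nu_e)}{w_1}
\left[1-\frac{P(\nu_e\to\bar\nu_e)}{w_2}\right].
\end{equation}
The second factor is probed by $\bar\nu_e$ appearance during the neutronization
burst, and the first by the later $\bar\nu_e$ signal. Given the source fluxes,
the $\bar\nu_e$ channel alone thus determines in principle a positive definite
combination of all three transition moments.

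\subsection{Low-metallicity progenitors and relic neutrinos}

The relic neutrino flux includes explosions of metal-poor stars. In the
zero-metallicity model of Ref.~\cite{AS2}, $1-2Y_e$ drops abruptly to zero.
This pins the tree-level resonance to a shell boundary and makes it strongly
nonadiabatic at high energy. With the floor, $\eta$ in the outer layers differs
between such a star and one with $1-2Y_e=10^{-3}$ by less than 5\%, and the
pinning disappears. Table~\ref{tab:thr} does not apply to these cases, because
the tree-level conversion was already suppressed. Equations~(\ref{eq:LZ}) and
(\ref{eq:crit}) do apply. Metallicity can now affect the envelope conversion
appreciably only through the density and field profiles.

\section{Conclusion}

The factor $1-2Y_e$ on which predictions of supernova RSF conversion have been
based is smaller, in the isotopically neutral region, than its own one-loop
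correction. The corrected potential has a floor $\epsilon=0.0216(6)$ for
$Y_e\le1/2$ and vanishes at $Y_e=0.5108$. This removes the deep envelope
resonance, fixes the densities of the remaining ones almost independently of
composition, and raises the thresholds of the two upper resonances by factors
of 5--15 in the standard power-law models.

We have also shown that the three-generation problem has exactly three
neutrino--antineutrino crossings. Their positions, couplings and slopes follow
from one $3\times3$ eigenvalue problem, and their strengths satisfy the sum rule
(\ref{eq:sum}). Numerical studies can include the correction at no cost by
replacing $-n_n/2$ with $-0.5118\,n_n-0.0099\,n_p$ in the neutral-current
potential. Sensitivities that rely on conversion in the isotopically neutral
region should be recomputed with this replacement.

\end{document}
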